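\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Uniqueness and coercivity for the scalar curvature equation with B-field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berman and Berndtsson proved that constant scalar curvature K\"ahler metrics are unique up to automorphisms. Scarpa and Stoppa predicted the same for the scalar curvature equation with B-field, which couples the scalar curvature to the Leung--Yau--Zaslow equation. Scarpa confirmed this in the supercritical phase for surfaces and for toric solutions. In this paper, we prove it on every compact K\"ahler manifold in the supercritical and critical phases. In the supercritical phase we also prove that existence implies coercivity, and on surfaces we prove the converse.
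\end{abstract}

\tableofcontents

\section{Introduction}

The uniqueness problem for canonical K\"ahler metrics goes back to Calabi and to Bando and Mabuchi \cite{BM}. Using the weak geodesics of Xiuxiong Chen \cite{Chen}, Berman and Berndtsson \cite{BB} proved that a K\"ahler class contains at most one constant scalar curvature K\"ahler (cscK) metric up to automorphisms. Berman, Darvas, and Lu \cite{BDL} and Chen and Cheng \cite{CC} then showed that such a metric exists exactly when the K-energy is coercive.

Mirror symmetry asks for a canonical representative $B+\ii\omega$ of a complexified class $\beta+\ii\alpha$, where $\alpha$ is a K\"ahler class and $\beta\in H^{1,1}(X,\RR)$. Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n\ge2$. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\omega^{-1}B$, put
\[
\Theta_\omega(B)=\sum_{j=1}^n\arccot\lambda_j\in(0,n\pi),\qquad r_\omega(B)=\prod_{j=1}^n\sqrt{1+\lambda_j^2}.
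\]
Schlitzer and Stoppa \cite{SchS} derived from a moment map the \emph{scalar curvature equation with B-field}
\begin{equation}\label{Bfield}
\Theta_\omega(B)=\theta,\qquad S(\omega)=c+\gamma\, r_\omega(B).
\end{equation}
Here $S(\omega)=\tr_\omega\Ric(\omega)$, the coupling $\gamma$ is given, and $\theta,c$ are constants. The first equation is the deformed Hermitian--Yang--Mills equation of Leung, Yau, and Zaslow \cite{LYZ}, or LYZ equation. Replacing $B$ by $-B$ replaces $\theta$ by $n\pi-\theta$. Up to this symmetry, the phase is \emph{supercritical} if $\theta<\pi$ and \emph{critical} if $\theta=\pi$.

Scarpa and Stoppa \cite{ScS} predicted that solutions of \eqref{Bfield} in $\beta\times\alpha$ are unique up to automorphisms; see the introduction of \cite{Scarpa}. Scarpa \cite{Scarpa} introduced a K-energy for \eqref{Bfield}. For $\gamma>0$, which is his almost calibrated condition, he proved uniqueness in the supercritical phase when $X$ is a surface, and when $X$ is toric and the solutions are torus-invariant. He also predicted that existence is equivalent to coercivity. The obstacle to uniqueness in general was the lack of a regularity theory for his geodesics.

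Let $G$ be the reduced automorphism group of $X$, that is, the connected group generated by the holomorphic vector fields with zeros. We first remove the restrictions on dimension and symmetry, and include the critical phase.

\begin{thm}\label{Main1}
Let $\gamma\ge0$, and let $(B,\omega),(B',\omega')\in\beta\times\alpha$ be smooth solutions of \eqref{Bfield} with coupling $\gamma$. If the phase of $(B,\omega)$ lies in $(0,\pi]\cup[(n-1)\pi,n\pi)$, then $(B',\omega')=(\tau^*B,\tau^*\omega)$ for some $\tau\in G$.
\end{thm}

Nothing is assumed about the phase of the second solution. The sign of $\gamma$ is needed, by Proposition~\ref{negative}.

The proof has a parallel in the work of Gao Chen, Ghosh, and Nie \cite{CGN}, who study geodesics for the generalised Monge--Amp\`ere equation of a polynomial $f$ with $\omega$ fixed. They work in one dimension higher with the polarization $\tilde g$ of an antiderivative of $f$. The error term in their $\epsilon$-geodesic equation is a multiple of
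\[
h(\lambda)=-\tilde g(\lambda_1,\dots,\lambda_n,0).
\]
This function is nonnegative, so its $L^1$ norm is cohomological, and they can let $\epsilon\to0$ without a Hessian estimate. For the LYZ equation, $h$ is exactly the source term $r_\omega(B)$ in \eqref{Bfield}. Its positivity similarly lets $\omega$ degenerate along a weak geodesic, with no estimate at all on the B-field.

Their framework leads to a more general system. If $g$ is the polarization of $f$ and $\Sigma$ is a branch of $\{g=0\}$, we consider pairs $(\chi,\omega)\in\beta\times\alpha$ with
\begin{equation}\label{coupled}
\lambda(\omega^{-1}\chi)\in\Sigma,\qquad S(\omega)=c+\gamma\,h(\lambda(\omega^{-1}\chi)).
\end{equation}
The \emph{admissible} branches of Definition~\ref{branch} include the LYZ equation in every phase, and the equation of every strictly right-Noetherian polynomial of degree $n$. Solving the first equation for $\chi$ turns \eqref{coupled} into the Euler--Lagrange equation of a functional $M_\gamma$ of $\omega$ alone. For \eqref{Bfield}, it is Scarpa's K-energy restricted to solutions of the LYZ equation.

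\begin{thm}\label{Main2}
Let $\Sigma$ be admissible and $\gamma\ge0$. Suppose that the first equation in \eqref{coupled} has a solution $\chi\in\beta$ for every K\"ahler form $\omega\in\alpha$. Then
\begin{enumerate}
\item $M_\gamma$ is convex along the weak geodesic joining any two K\"ahler potentials;
\item any solution of \eqref{coupled} minimizes $M_\gamma$ and is unique up to $G$;
\item if \eqref{coupled} has a solution, then $M_\gamma$ is coercive modulo $G$.
\end{enumerate}
The hypothesis holds for \eqref{Bfield} whenever $\beta\times\alpha$ contains one supercritical solution of the LYZ equation.
\end{thm}

For $f(x)=x^n-1$, the system \eqref{coupled} is the coupled cscK system of Datar and Pingali \cite{DP} for two metrics. On a surface, the supercritical case of \eqref{Bfield} reduces to it. Our last theorem gives the converse of (3) in this setting.

\begin{thm}\label{Main3}
Let $\gamma\ge0$, and suppose that either
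\begin{enumerate}
\item $f(x)=x^n-1$ and $\beta$ is a K\"ahler class with $\beta^n=\alpha^n$; or
\item $n=2$, the system is \eqref{Bfield}, and $\beta\times\alpha$ contains a supercritical solution of the LYZ equation.
\end{enumerate}
Then the system has a smooth solution if and only if $M_\gamma$ is coercive modulo $G$.
\end{thm}

Two questions are not settled here. For $n\ge3$ and $\pi<\theta<(n-1)\pi$, we obtain uniqueness only under the solvability hypothesis of Theorem~\ref{Main2}. We also do not prove that coercivity implies existence for \eqref{Bfield} when $n\ge3$ or the phase is critical.

We now compare with the closest work. Scarpa \cite{Scarpa} observed that his functional is convex along \emph{smooth} K\"ahler geodesics when the LYZ equation is solved on each slice. Eliminating the gauge field first is the reduction by stages of \cite{AGGPY}. Pingali and Yao \cite{PY} combined it with $\epsilon$-geodesics, as we do in Section~4, to prove uniqueness for the K\"ahler--Yang--Mills equations on simple bundles when the automorphism group is discrete. Their gauge equation is the Hermitian--Einstein equation, and their convexity comes from the Kobayashi--L\"ubke inequality. For the Datar--Pingali system, Futaki and Shi \cite{FS} proved parts (2) and (3) of Theorem~\ref{Main2} with $\operatorname{Aut}_0(X)$ in place of $G$, which covers surfaces. They also announced the converse, which is Theorem~\ref{Main3}(1), and deferred its proof to a later paper. Our treatment of automorphisms follows \cite{BM,BB,BDL,DR}. Coercivity for the first equation alone, with $\omega$ fixed, is studied in \cite{CGW}.

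Section 2 collects the results that we quote. Section 3 introduces admissible branches, computes the second variation, and defines $M_\gamma$. Section 4 proves convexity along weak geodesics and treats the critical phase. Sections 5 and 6 prove uniqueness and coercivity. Section 7 proves Theorem~\ref{Main3} by a continuity path. Section 8 gives examples.

\paragraph{Declaration on the use of AI.} This paper was written by an AI system.

\section{Preliminaries}

We begin with polynomials, in the notation of \cite{CGN}. Let
\[
\tilde f(x)=\sum_{k=0}^{n+1}\tilde c_k\binom{n+1}{k}x^k,\qquad f=\frac{\tilde f'}{n+1},
\]
with real coefficients. If $\sigma_k$ is the $k$-th elementary symmetric polynomial, their polarizations are $\tilde g=\sum_k\tilde c_k\sigma_k$ on $\RR^{n+1}$ and $g=\sum_k\tilde c_{k+1}\sigma_k$ on $\RR^n$. With $h(\lambda)=-\tilde g(\lambda,0)$, we have
\begin{equation}\label{split}
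\tilde g(\lambda,s)=s\,g(\lambda)-h(\lambda),\qquad \lambda\in\RR^n,\ s\in\RR.
\end{equation}

\begin{defn}[Definition 2.1 of \cite{Lin}]
A monic polynomial $f$ of degree $n$ is \emph{strictly right-Noetherian} if each $f^{(k)}$, $0\le k\le n-1$, has a largest real root $x_k$, and $x_0>x_1\ge\dots\ge x_{n-1}$.
\end{defn}

For such $f$, let $\Upsilon_g$ be the component of $\{g>0\}$ containing $(t,\dots,t)$ for large $t$, and let $\Upsilon^1_g=\bigcap_j\Upsilon_{\partial_jg}$.

\begin{prop}[Lemmas 2.7, 2.17 and Propositions 2.16, 2.21 of \cite{CGN}]\label{CGNfacts}
Let $f$ be monic and strictly right-Noetherian of degree $n$. Then $\partial\Upsilon_g=\Upsilon_g^1\cap\{g=0\}$, and the Hermitian matrices with eigenvalues in $\Upsilon^1_g$ form a convex set. If moreover $\tilde c_n=0$ and $\tilde c_0$ is sufficiently negative, then $h\ge0$ on $\Upsilon_g$.
\end{prop}

The next result is a consequence of the numerical criterion for the LYZ equation.

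\begin{thm}[\cite{GChen,CLT}; see Corollary 2.5 of \cite{Scarpa}]\label{independence}
Let $\theta\in(0,\pi)$. If $\Theta_\omega(B)=\theta$ has a solution $B\in\beta$ for one K\"ahler form $\omega\in\alpha$, then it has one for every K\"ahler form in $\alpha$.
\end{thm}

From now on we fix a K\"ahler form $\omega\in\alpha$ and a smooth form $\chi\in\beta$. Write
\[
\omega_\varphi=\omega+\ddb\varphi,\quad \chi_u=\chi+\ddb u,\quad V=\int_X\omega^n,\quad
\K=\{\varphi\in C^\infty(X,\RR):\omega_\varphi>0\}.
\]
Let $\tr_\varphi$ and $\Delta_\varphi=\tr_\varphi\ddb$ refer to $\omega_\varphi$. For a K\"ahler form $\eta=\omega_\psi$, the functionals $E$, $M$, and $J_\eta$ are defined by
\[
dE=\omega_\varphi^n,\qquad dM=(\bar S-S(\omega_\varphi))\,\omega_\varphi^n,\qquad dJ_\eta=(\tr_\varphi\eta-n)\,\omega_\varphi^n,
\]
and $E(0)=M(0)=J_\eta(\psi)=0$, where $\bar S$ is the average scalar curvature. Along a smooth path, put $\kappa=\ddot\varphi-|\partial\dot\varphi|^2_\varphi$. The standard second variation formulas are
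\begin{equation}\label{classical}
\begin{split}
\frac{d^2M}{dt^2}&=\int_X\Big(\kappa\,(\bar S-S(\omega_\varphi))+|\bar\partial\nabla^{1,0}\dot\varphi|_\varphi^2\Big)\omega_\varphi^n,\\
\frac{d^2J_\eta}{dt^2}&=\int_X\Big(\kappa\,(\tr_\varphi\eta-n)+\langle\ii\partial\dot\varphi\wedge\bar\partial\dot\varphi,\eta\rangle_\varphi\Big)\omega_\varphi^n.
\end{split}
\end{equation}
By the Chen--Tian formula, $M$ is the sum of the entropy $\Ent(\varphi)=\int_X\log(\omega_\varphi^n/\omega^n)\,\omega_\varphi^n$ and an energy term which is Lipschitz in the $L^\infty$ norm. This defines $M$ on $\omega$-psh functions with bounded Laplacian. Let $d_1$ be the path distance of the norm $\int_X|\dot\varphi|\,\omega_\varphi^n$, and $\mathcal E^1$ the completion of $(\K,d_1)$.

\begin{thm}[\cite{Chen,Darvas,BB}]\label{geodesics}
Let $\varphi_0,\varphi_1\in\K$.
\begin{enumerate}
\item For small $\epsilon>0$, they are joined by a smooth path $\varphi_{\epsilon,t}$ in $\K$ with $\kappa\,\omega_{\varphi_{\epsilon,t}}^n=\epsilon\,\omega^n$. As $\epsilon\to0$, these paths converge in $C^1(X\times[0,1])$ to the weak geodesic $\varphi_t$, which has bounded Laplacian.
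\item $E(\varphi_t)$ is affine, and $d_1(\varphi_t,\varphi_{t'})=|t-t'|\int_X|\dot\varphi_0|\,\omega_{\varphi_0}^n$.
\item $M(\varphi_t)$ is convex on $[0,1]$, and $M(\varphi_1)-M(\varphi_0)\ge\int_X\dot\varphi_0\,(\bar S-S(\omega_{\varphi_0}))\,\omega_{\varphi_0}^n$.
\end{enumerate}
\end{thm}

Let $\K_0$ and $\mathcal E^1_0$ be the subsets where $E=0$. The group $G$ acts on them by $\omega_{\tau\cdot\varphi}=\tau^*\omega_\varphi$. Put $I(\varphi,\psi)=\int_X(\varphi-\psi)(\omega_\psi^n-\omega_\varphi^n)$.

\begin{thm}[\cite{BBEGZ,Darvas,DR}]\label{energy}
The following hold on $\mathcal E^1_0$.
\begin{enumerate}
\item $G$ acts by $d_1$-isometries.
\item $0\le I\le Cd_1$ and $d_1(0,\varphi)\le C(1+I(0,\varphi))$. The functional $I$ satisfies the triangle inequality up to a constant factor, and $I(\varphi_j,\varphi)\to0$ if and only if $d_1(\varphi_j,\varphi)\to0$.
\item If $\eta=\omega_\psi$ is K\"ahler, then $\frac1{n+1}I(\varphi,\psi)\le J_\eta(\varphi)\le I(\varphi,\psi)$.
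\item A sequence in $\K_0$ on which $d_1(0,\cdot)$ and $M$ are bounded above has bounded entropy and a $d_1$-convergent subsequence.
\end{enumerate}
\end{thm}

A functional on $\K_0$ is \emph{coercive modulo $G$} if it is bounded below by $\delta\inf_{\tau\in G}d_1(0,\tau\cdot\varphi)-C$ for some $\delta,C>0$. The last two results are used only in Section~7.

\begin{thm}[Theorem 2.3 in the arXiv version of \cite{CC}]\label{ChenCheng}
Let $\varphi\in\K$ and $\omega_\varphi^n=e^F\omega^n$. Suppose that $S(\omega_\varphi)=R+\tr_\varphi(\xi+\ddb b)$, where $R$ is a constant, $\xi$ and $b$ are smooth, $\xi+\ddb b\ge0$, and $\sup b=0$. If $p_0$ is larger than a dimensional constant and $1\le p<p_0$, then
\[
\|F+b\|_{W^{1,2p}}+\|\tr_\omega\omega_\varphi\|_{L^p}\le C.
\]
Here $C$ depends only on $p$, $p_0$, $\omega$, and upper bounds for $\Ent(\varphi)$, $|R|$, $|\xi|_\omega$, and $\int_Xe^{-p_0b}\omega^n$.
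\end{thm}

\begin{thm}[\cite{ChenHe}]\label{ChenHe}
If $F\in W^{1,p}$ with $p>2n$ and $\int_Xe^F\omega^n=V$, then $\omega_\varphi^n=e^F\omega^n$ has a solution $\varphi\in W^{3,p}$ with $\omega_\varphi>0$.
\end{thm}

\section{The Coupled Equation}

\begin{defn}\label{branch}
A symmetric, relatively open subset $\Sigma$ of $\{g=0\}$ is an \emph{admissible branch} if
\begin{enumerate}
\item $h\ge0$ and $\partial_jg>0$ on $\Sigma$ for all $j$;
\item for each $\varphi\in\K$, at most one form $\chi_u$ satisfies $\lambda(\omega_\varphi^{-1}\chi_u)\in\Sigma$ everywhere.
\end{enumerate}
\end{defn}

\begin{lem}\label{admissible}
The following branches are admissible.
\begin{enumerate}
\item $\Sigma=\{\Theta=\theta\}$, where $\theta\in(0,n\pi)$ and $\tilde f(x)=-\operatorname{Im}\big(e^{-\ii\theta}(x+\ii)^{n+1}\big)$. In this case \eqref{coupled} is \eqref{Bfield}.
\item $\Sigma=\partial\Upsilon_g$, where $f$ is monic and strictly right-Noetherian of degree $n$ and $\tilde c_0$ is sufficiently negative.
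\end{enumerate}
\end{lem}

\begin{proof}
In the first case, $\prod_j(\lambda_j+\ii)=re^{\ii\Theta}$, so \eqref{split} gives $g=r\sin(\theta-\Theta)$ and $h=r\cos(\theta-\Theta)$. On $\Sigma$ we get $h=r$ and $\partial_jg=r/(1+\lambda_j^2)$. As a function of a Hermitian matrix $A$, the phase has derivative $-(1+A^2)^{-1}<0$. The difference of two solutions therefore satisfies a linear elliptic equation with no zeroth order term, and is constant by the strong maximum principle.

In the second case, $\partial_jg>0$ on $\Upsilon_g^1$, and the same uniqueness argument applies to $g$ by the convexity in Proposition~\ref{CGNfacts}. Applying that proposition to $\tilde f(x-\tilde c_n)$ gives $\tilde g(\lambda,-\tilde c_n)\le0$ on $\overline{\Upsilon_g}$. On $\Sigma$ this says $h\ge0$, by \eqref{split}.
\end{proof}

Changing $\tilde c_0$ adds a constant to $h$, so it affects only the constant $c$ in \eqref{coupled}.

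\subsection{The second variation in one dimension higher}

Consider the homogeneous polynomial
\[
P(x,y)=\frac1{n+1}\sum_{k=0}^{n+1}\tilde c_k\binom{n+1}{k}x^ky^{n+1-k}.
\]
We evaluate its partial derivatives at $(\chi_u,\omega_\varphi)$, using the wedge product. With $\lambda=\lambda(\omega_\varphi^{-1}\chi_u)$, we have $P_x=g(\lambda)\omega_\varphi^n$ and $P_y=-h(\lambda)\omega_\varphi^n$. Define
\begin{equation}\label{defJ}
\mathcal J(u,\varphi)=-\int_0^1\!\!\int_X\big(u\,P_x(\chi_{su},\omega_{s\varphi})+\varphi\,P_y(\chi_{su},\omega_{s\varphi})\big)\,ds.
\end{equation}
The $1$-form $\int_X(\dot uP_x+\dot\varphi P_y)$ is closed, by integration by parts. Along any smooth path we thus have
\begin{equation}\label{dJ}
\frac{d\mathcal J}{dt}=\int_X\big(\dot\varphi\,h(\lambda)-\dot u\,g(\lambda)\big)\omega_\varphi^n,\qquad \frac{d^2\mathcal J}{dt^2}=\int_X\mathcal R,
\end{equation}
where
\begin{align*}
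\mathcal R={}&-\ddot uP_x-\ddot\varphi P_y+\ii\partial\dot u\wedge\bar\partial\dot u\wedge P_{xx}+\ii\partial\dot\varphi\wedge\bar\partial\dot\varphi\wedge P_{yy}\\
&+\ii\big(\partial\dot u\wedge\bar\partial\dot\varphi+\partial\dot\varphi\wedge\bar\partial\dot u\big)\wedge P_{xy}.
\end{align*}
If we regard $u$ and $\varphi$ as functions on $X\times\{1<|z_0|<e\}$ with $t=\log|z_0|$, and write $\ii D\bar D$ for the complex Hessian there, then
\[
P\big(\pi_X^*\chi+\ii D\bar Du,\ \pi_X^*\omega+\ii D\bar D\varphi\big)=-\frac{\ii dz_0\wedge d\bar z_0}{4|z_0|^2}\wedge\mathcal R.
\]
For $\varphi=0$ this is the geodesic operator of \cite[Section 3]{CGN}. For the LYZ equation, the next identity corresponds to the Hessian computation in \cite[Section 3]{Scarpa}.

\begin{lem}\label{square}
Suppose that $g(\lambda)=0$ at a point. In coordinates where $\omega_\varphi$ is the identity and $\chi_u$ is diagonal at that point,
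\[
\mathcal R=\Big(\kappa\,h(\lambda)+\sum_{j=1}^n\partial_jg(\lambda)\,|\dot u_j-\lambda_j\dot\varphi_j|^2\Big)\omega_\varphi^n,
\]
where $\dot u_j=\partial\dot u/\partial z^j$ and $\dot\varphi_j=\partial\dot\varphi/\partial z^j$.
\end{lem}

\begin{proof}
Let $\lambda_{;j}$ be $\lambda$ with $\lambda_j$ omitted, and put $a_{m,j}=\sum_k\tilde c_{k+m}\sigma_k(\lambda_{;j})$ for $m=0,1,2$. We have
\[
n\binom{n-1}{k}\ii dz^j\wedge d\bar z^l\wedge\chi_u^k\wedge\omega_\varphi^{n-1-k}=\delta_{jl}\,\sigma_k(\lambda_{;j})\,\omega_\varphi^n.
\]
Since $P_x=0$ at the point, this gives
\[
\frac{\mathcal R}{\omega_\varphi^n}=\ddot\varphi\,h+\sum_j\Big(a_{2,j}|\dot u_j|^2+2a_{1,j}\operatorname{Re}\big(\dot u_j\overline{\dot\varphi_j}\big)+a_{0,j}|\dot\varphi_j|^2\Big).
\]
On the other hand, $\tilde g(\lambda,s)=a_{2,j}\lambda_js+a_{1,j}(\lambda_j+s)+a_{0,j}$. By \eqref{split}, $g=a_{2,j}\lambda_j+a_{1,j}$ and $-h=a_{1,j}\lambda_j+a_{0,j}$. Hence $a_{2,j}=\partial_jg$, and $g=0$ implies $a_{1,j}=-\lambda_j\partial_jg$ and $a_{0,j}=\lambda_j^2\partial_jg-h$. Substituting these values proves the lemma.
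\end{proof}

\subsection{The reduced functional}

Fix an admissible branch, and assume that
\[
\U=\{\varphi\in\K:\lambda(\omega_\varphi^{-1}\chi_u)\in\Sigma\text{ for some }u\in C^\infty(X,\RR)\}
\]
is not empty. It is invariant under $G$, which acts trivially on cohomology. For $\varphi\in\U$, let $u(\varphi)$ be the solution with $\int_Xu\,\omega^n=0$, and let $h_\varphi\ge0$ be the corresponding function $h(\lambda)$. The average $\bar h=V^{-1}\int_Xh_\varphi\,\omega_\varphi^n$ is cohomological.

The integral $\int_XP_x$ is also cohomological, so it vanishes for all $(u,\varphi)$. At a solution, the linearisation of $P_x$ in $u$ is $v\mapsto\ddb v\wedge P_{xx}$. It is elliptic and self-adjoint, and its kernel consists of the constants. By the implicit function theorem, $\U$ is open, and near each of its points $\varphi\mapsto u(\varphi)$ extends to a smooth map of $C^{k,\nu}$ for every $k\ge2$ and $0<\nu<1$.

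On $\U$ we define
\[
N(\varphi)=\mathcal J(u(\varphi),\varphi)-\bar h\,E(\varphi),\qquad M_\gamma=M+\gamma N.
\]
By \eqref{dJ} and Lemma~\ref{square}, along a smooth path in $\U$,
\begin{equation}\label{dN}
\begin{split}
\frac{dN}{dt}&=\int_X\dot\varphi\,(h_\varphi-\bar h)\,\omega_\varphi^n,\\
\frac{d^2N}{dt^2}&=\int_X\Big(\kappa\,(h_\varphi-\bar h)+\sum_j\partial_jg\,|\dot u_j-\lambda_j\dot\varphi_j|^2\Big)\omega_\varphi^n.
\end{split}
\end{equation}
For $s\ge0$ and a K\"ahler form $\eta\in\alpha$, put $\mathcal F_s=M_\gamma+sJ_\eta$. Then $d\mathcal F_s=-Q_s(\varphi)\,\omega_\varphi^n$, where
\[
Q_s(\varphi)=S(\omega_\varphi)-\bar S-\gamma(h_\varphi-\bar h)-s(\tr_\varphi\eta-n).
\]
All these functionals are unchanged when a constant is added to $\varphi$. The system \eqref{coupled} is the equation $Q_0(\varphi)=0$. In Sections 4--7 we assume $\gamma\ge0$.

\section{Convexity along the Weak Geodesic}

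\begin{prop}\label{convexity}
Suppose that $\U=\K$. Then $N$ extends continuously to the uniform closure of $\K$, and it is convex along the weak geodesic $\varphi_t$ joining any $\varphi_0,\varphi_1\in\K$. Moreover,
\begin{equation}\label{slope}
N(\varphi_1)-N(\varphi_0)\ge\int_X\dot\varphi_0\,(h_{\varphi_0}-\bar h)\,\omega_{\varphi_0}^n.
\end{equation}
\end{prop}

\begin{proof}
Since $h_\varphi\ge0$, we have $\int_X|h_\varphi-\bar h|\,\omega_\varphi^n\le2\bar hV$ for every $\varphi\in\K$. Integrating \eqref{dN} along a line segment gives
\[
|N(\varphi)-N(\psi)|\le2\bar hV\|\varphi-\psi\|_{L^\infty},
\]
so $N$ extends. Along the $\epsilon$-geodesic, \eqref{dN} and $h_\varphi\ge0$ give
\[
\frac{d^2}{dt^2}N(\varphi_{\epsilon,t})\ge\epsilon\int_X(h_{\varphi_{\epsilon,t}}-\bar h)\,\omega^n\ge-\epsilon\bar hV.
\]
Thus $N(\varphi_{\epsilon,t})+\frac12\epsilon\bar hVt^2$ is convex. It converges uniformly to $N(\varphi_t)$, which is therefore convex. We also get
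\[
N(\varphi_1)-N(\varphi_0)\ge\int_X\dot\varphi_{\epsilon,0}\,(h_{\varphi_0}-\bar h)\,\omega_{\varphi_0}^n-\tfrac12\epsilon\bar hV,
\]
and \eqref{slope} follows from the $C^1$ convergence.
\end{proof}

Together with Theorem~\ref{geodesics}(3), this proves Theorem~\ref{Main2}(1). The last sentence of Theorem~\ref{Main2} is Theorem~\ref{independence}. The inequality \eqref{slope} involves the B-field only at the two endpoints, and this allows us to reach the critical phase.

\begin{prop}\label{critical}
Let $\Sigma=\{\Theta=\theta\}$ with $\theta\in(0,\pi]$, and suppose that $\U\neq\emptyset$. Then every pair in $\beta\times\alpha$ with constant phase has phase $\theta$, and \eqref{slope} holds for all $\varphi_0,\varphi_1\in\U$.
\end{prop}

\begin{proof}
For $i=0,1$, let $(B_i,\omega_{\varphi_i})\in\beta\times\alpha$ have constant phase $\theta_i$, with $\theta_0=\theta$. Consider
\[
\Theta_{\omega_{\varphi_i}}\big(B_i+\delta\omega_{\varphi_i}+\ddb v\big)=\vartheta
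\]
as an equation for $(v,\vartheta)\in(C^{2,\nu}/\RR)\times\RR$. Its linearisation at $\delta=0$, $v=0$ has index zero and is injective by the maximum principle. So for small $\delta>0$ there are smooth forms $B_i^\delta\in\beta+\delta\alpha$ of constant phase $\theta_i^\delta$, with $v\to0$ in $C^{2,\nu}$ and $\theta_i^\delta\to\theta_i$ as $\delta\to0$.

At a minimum point of $v$ we have $B_0^\delta>B_0$, so $\theta_0^\delta<\theta\le\pi$. By Theorem~\ref{independence}, the class $\beta+\delta\alpha$ has a representative of phase $\theta_0^\delta$ for every K\"ahler form in $\alpha$. Compare the representative for $\omega_{\varphi_1}$ with $B_1^\delta$, at a maximum and a minimum of the difference of their potentials. This gives $\theta_1^\delta=\theta_0^\delta$, and hence $\theta_1=\theta$.

Proposition~\ref{convexity} now gives \eqref{slope} for the background form $\chi+\delta\omega$ and the phase $\theta_0^\delta$. The function $\dot\varphi_0$ does not depend on $\delta$. By the explicit formula \eqref{defJ}, both sides converge to those of \eqref{slope} as $\delta\to0$.
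\end{proof}

\begin{cor}\label{lower}
Suppose that \eqref{slope} holds for all $\varphi_0,\varphi_1\in\U$. Then, for $s\ge0$,
\[
\mathcal F_s(\varphi_1)\ge\mathcal F_s(\varphi_0)-\|Q_s(\varphi_0)\|_{L^\infty}\,d_1(\varphi_0,\varphi_1).
\]
In particular, every solution of $Q_s=0$ minimizes $\mathcal F_s$ on $\U$. If $\U=\K$, we also have
\begin{equation}\label{Mbound}
M(\varphi)\le M_\gamma(\varphi)+C\big(1+d_1(0,\varphi)\big).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{classical}, the proof of \eqref{slope} applies to $J_\eta$, with $\tr_\varphi\eta$ in place of $h_\varphi$. Adding the inequalities for $M$, $N$, and $J_\eta$, we get
\[
\mathcal F_s(\varphi_1)-\mathcal F_s(\varphi_0)\ge-\int_X\dot\varphi_0\,Q_s(\varphi_0)\,\omega_{\varphi_0}^n.
\]
Theorem~\ref{geodesics}(2) gives the first claim. In the same way, \eqref{slope} gives $N(\varphi)\ge N(0)-Cd_1(0,\varphi)$, and \eqref{Mbound} follows.
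\end{proof}

\section{Uniqueness}

\begin{lem}\label{linear}
Suppose that $\varphi\in\U$ and $Q_s(\varphi)=0$, and let $L$ be the linearisation of $-Q_s$ at $\varphi$. Then $L:C^{4,\nu}\to C^{0,\nu}$ is Fredholm, its image is the $L^2(\omega_\varphi^n)$-orthogonal complement of its kernel, and $a$ is smooth whenever $La$ is. If $La=0$, then $\nabla^{1,0}a$ is holomorphic. If in addition $s>0$, then $a$ is constant.
\end{lem}

\begin{proof}
The variation $\dot u$ of $u(\varphi)$ in the direction $a$ is a bounded linear function of $a$ on each $C^{k,\nu}$. So $L-\Delta_\varphi^2$ is bounded from $C^{k,\nu}$ to $C^{k-2,\nu}$. Hence $L$ is Fredholm of index zero, and the regularity follows from Schauder estimates.

Since $Q_s(\varphi)=0$, the form $\int_Xa'La\,\omega_\varphi^n$ is the Hessian of $\mathcal F_s$, so it is symmetric. The image of $L$ is therefore contained in $(\ker L)^\perp$, and equality holds because the index is zero. When we add \eqref{classical} and \eqref{dN}, the terms containing $\kappa$ sum to $-\kappa Q_s(\varphi)=0$. Thus
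\[
\int_XaLa\,\omega_\varphi^n=\int_X\Big(|\bar\partial\nabla^{1,0}a|^2+\gamma\sum_j\partial_jg\,|\dot u_j-\lambda_ja_j|^2+s\langle\ii\partial a\wedge\bar\partial a,\eta\rangle\Big)\omega_\varphi^n.
\]
All three terms are nonnegative, which proves the claims about the kernel.
\end{proof}

We scale the real gradient so that $\mathcal L_{\nabla a}\omega_\varphi=\ddb a$, and denote the complex structure by $\mathsf J$. The reductivity of $G$, which appears in the next proof, was obtained for \eqref{Bfield} in \cite{Scarpa}.

\begin{lem}\label{orbit}
If $\varphi_*\in\K_0$ solves $Q_0=0$, then $J_\eta$ attains its minimum on the orbit $G\cdot\varphi_*$.
\end{lem}

\begin{proof}
We use the metric $\omega_{\varphi_*}$. Let $\mathfrak p$ be the finite-dimensional space of real functions of mean zero with holomorphic gradient. Every $Y\in\operatorname{Lie}(G)$ can be written as $\nabla a+\mathsf J\nabla a'$, with $a,a'$ real of mean zero \cite{LS}. The curve $\exp(tY)\cdot\varphi_*$ consists of solutions and has initial velocity $a$. So $La=0$, and $a\in\mathfrak p$ by Lemma~\ref{linear}. Then $a'\in\mathfrak p$ as well.

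It follows that $\operatorname{Lie}(G)=\mathfrak k\oplus\mathsf J\mathfrak k$, where $\mathfrak k=\mathsf J\nabla\mathfrak p$ is the Lie algebra of the identity component $K$ of the compact group of isometries in $G$. The complexification of $K$ therefore maps onto $G$, and its polar decomposition gives $G=K\exp(\mathsf J\mathfrak k)$. So the orbit consists of the points $\exp(\nabla a)\cdot\varphi_*$ with $a\in\mathfrak p$.

The curve $\exp(t\nabla a)\cdot\varphi_*$ is a smooth geodesic \cite{Mabuchi}, so $d_1(\varphi_*,\exp(\nabla a)\cdot\varphi_*)=\int_X|a|\,\omega_{\varphi_*}^n$. By Theorem~\ref{energy}(2),(3), the continuous function $J_\eta(\exp(\nabla a)\cdot\varphi_*)$ tends to $+\infty$ as $a\to\infty$ in $\mathfrak p$. Hence it has a minimum.
\end{proof}

The next estimate is a quantitative form of the perturbation argument in \cite{BB}.

\begin{prop}\label{perturb}
Suppose that \eqref{slope} holds on $\U$ and that $\varphi_*\in\K_0$ solves $Q_0=0$. Put $m=M_\gamma(\varphi_*)$. For every $\psi\in\K_0$, there exist $\tau\in G$ and $C,s_0>0$ such that
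\[
\frac{I(\tau\cdot\varphi_*,\psi)}{n+1}\le I(\varphi,\psi)+\frac{M_\gamma(\varphi)-m}{s}+Cs\big(1+d_1(0,\varphi)\big)
\]
for all $\varphi\in\U\cap\K_0$ and $0<s<s_0$.
\end{prop}

\begin{proof}
Take $\eta=\omega_\psi$, and let $\hat\varphi=\tau\cdot\varphi_*$ minimize $J_\eta$ on the orbit. It solves $Q_0=0$, so $M_\gamma(\hat\varphi)=m$ by Corollary~\ref{lower}. Let $L$ be the linearisation of $-Q_0$ at $\hat\varphi$. If $La=0$, then $\nabla a\in\operatorname{Lie}(G)$, and differentiating $J_\eta$ along its flow gives
\[
\int_Xa\,(\tr_{\hat\varphi}\eta-n)\,\omega_{\hat\varphi}^n=0.
\]
By Lemma~\ref{linear}, there is a smooth $w$ with $Lw=n-\tr_{\hat\varphi}\eta$. For small $s$ we have $\hat\varphi+sw\in\U$, and Taylor expansion gives
\[
\|Q_s(\hat\varphi+sw)\|_{L^\infty}=O(s^2),\qquad \mathcal F_s(\hat\varphi+sw)=m+sJ_\eta(\hat\varphi)+O(s^2).
\]
Corollary~\ref{lower}, applied to $\hat\varphi+sw$ and $\varphi$, now yields
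\[
M_\gamma(\varphi)+sJ_\eta(\varphi)\ge m+sJ_\eta(\hat\varphi)-Cs^2\big(1+d_1(0,\varphi)\big).
\]
We divide by $s$ and use Theorem~\ref{energy}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1} and Theorem~\ref{Main2}(2)]
In Theorem~\ref{Main2}, the inequality \eqref{slope} holds by Proposition~\ref{convexity}. In Theorem~\ref{Main1}, we may assume $\theta\le\pi$ after changing the signs of $B$ and $B'$. By Proposition~\ref{critical}, the two solutions then have the same phase, and \eqref{slope} holds on $\U$.

Let $\varphi_*,\psi\in\K_0$ be the potentials of two solutions. Both minimize $M_\gamma$ by Corollary~\ref{lower}. Take $\varphi=\psi$ in Proposition~\ref{perturb} and let $s\to0$. We get $I(\tau\cdot\varphi_*,\psi)=0$, so $\omega_\psi=\tau^*\omega_{\varphi_*}$. Finally, $\chi_{u(\psi)}=\tau^*\chi_{u(\varphi_*)}$ by Definition~\ref{branch}(2).
\end{proof}

\section{Coercivity}

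In this section $\U=\K$. The $1$-form $dM_\gamma$ is $G$-invariant. So $M_\gamma(\tau\cdot\varphi)-M_\gamma(\varphi)$ is independent of $\varphi$, and it defines a homomorphism $G\to\RR$. Hence $M_\gamma$ is $G$-invariant whenever it is bounded below. We follow the scheme of \cite{DR,BDL}, with Proposition~\ref{perturb} replacing the regularity of weak minimizers. In this way we never need to extend $N$ to $\mathcal E^1$.

\begin{proof}[Proof of Theorem~\ref{Main2}(3)]
Let $\varphi_*\in\K_0$ be a solution, $m=M_\gamma(\varphi_*)$, and $D(\varphi)=\inf_{\tau}d_1(\tau\cdot\varphi_*,\varphi)$. The function $D$ is $G$-invariant and $1$-Lipschitz. If $M_\gamma$ is not coercive, there are $\varphi_j\in\K_0$ with
\[
0\le M_\gamma(\varphi_j)-m<\frac{D(\varphi_j)-1}{j}.
\]
After moving $\varphi_j$ by $G$, we may assume $d_1(\varphi_*,\varphi_j)\le D(\varphi_j)+\frac12$. Let $\rho_j\in\mathcal E_0^1$ be the point at distance $1$ from $\varphi_*$ on the weak geodesic to $\varphi_j$. Then $D(\rho_j)\ge\frac12$, and $M_\gamma(\rho_j)\le m+\frac1j$ by convexity.

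We next make $\rho_j$ smooth. The density $\omega_{\rho_j}^n/\omega^n$ is bounded. Approximate it almost everywhere by uniformly bounded, smooth, positive densities of the same mass, and solve the Monge--Amp\`ere equations in $\K_0$ by Yau's theorem. The solutions converge uniformly to $\rho_j$ by Ko\l odziej's stability theorem \cite{Kol}, and their entropies converge by dominated convergence. The other terms of $M_\gamma$ are continuous in $L^\infty$. So we may assume that
\[
\rho_j\in\K_0,\qquad d_1(\varphi_*,\rho_j)\le2,\qquad D(\rho_j)\ge\tfrac14,\qquad M_\gamma(\rho_j)\to m.
\]
By \eqref{Mbound} and Theorem~\ref{energy}(4), we may also assume that $\rho_j\to\rho$ in $\mathcal E^1_0$.

Fix $k$, and apply Proposition~\ref{perturb} with $\psi=\rho_k$ and $\varphi=\rho_j$. Letting $j\to\infty$ and then $s\to0$, we find $\tau_k\in G$ with
\[
I(\tau_k\cdot\varphi_*,\rho_k)\le(n+1)\limsup_{j\to\infty}I(\rho_j,\rho_k)\le C\,d_1(\rho,\rho_k),
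\]
where $C$ is independent of $k$. By Theorem~\ref{energy}(2), $\tau_k\cdot\varphi_*\to\rho$ in $d_1$. Thus $D(\rho)=0$, which contradicts $D(\rho_j)\ge\frac14$.
\end{proof}

\section{Continuity Path and Existence}

In this section $\tilde f(x)=x^{n+1}-(n+1)x$, so that $g=\sigma_n-1$ and $h=\sigma_1$. The branch is $\{\sigma_n=1,\ \lambda_j>0\}$, and $\beta$ is K\"ahler with $\beta^n=\alpha^n$. By Yau's theorem $\U=\K$, and we may choose the background form $\chi$ to be K\"ahler with $\chi^n=\omega^n$. The equation $Q_s=0$ reads
\begin{equation}\label{path}
\chi_u^n=\omega_\varphi^n,\qquad S(\omega_\varphi)=c_s+\tr_\varphi(\gamma\chi_u+s\eta),
\end{equation}
where $\chi_u>0$ and $c_s=\bar S-\gamma\bar h-sn$.

\subsection{The Laplacian estimate}

Theorem~\ref{ChenCheng} will control $\varphi$, and we need a separate estimate for $u$. The proof combines P\u aun's treatment of a quasi-psh density \cite{Paun} with the integration by parts in \cite{ChenHe}.

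\begin{lem}\label{laplacian}
Consider a family of smooth solutions of $\chi_u^n=e^{H-b}\chi^n$ with $\chi_u>0$, $\sup u=0$, $b\le0$, and $\ddb b\ge-A\chi$ for a fixed $A$. Suppose that $H$ is bounded in $W^{1,p}$ and $e^{-b}$ is bounded in $L^p$ for every $p<\infty$. Then $u$ is bounded in $W^{2,p}$ for every $p<\infty$.
\end{lem}

\begin{proof}
The function $H$ is uniformly bounded, and so is $u$ by Ko\l odziej's estimate \cite{Kol}. Let $T=\tr_\chi\chi_u$, and let $\tr_u,\Delta_u$ refer to $\chi_u$. Unmarked norms refer to $\chi$. The Aubin--Yau inequality and the positivity of $\ddb b+A\chi$ give
\[
\Delta_u\log T\ge\frac{\Delta_\chi(H-b)}{T}-C_0\tr_u\chi,\qquad \frac{\Delta_\chi b}{T}\le\Delta_ub+A\tr_u\chi.
\]
Set $A_1=C_0+A+1$, $w=\log T+b-A_1u$, and $W=e^w$. Then
\[
\tr_u\chi-nA_1\le\Delta_uw-\frac{\Delta_\chi H}{T}.
\]
Let $p\ge2$. We multiply by $W^p\chi_u^n$ and integrate. Put
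\[
d\mu=W^pT^{-1}\chi_u^n=e^{(p-1)w+H-A_1u}\chi^n,
\]
and note that $b$ does not appear in the last exponent except through $w$. Since $|\partial w|_u^2\ge T^{-1}|\partial w|^2$, integration by parts gives
\begin{align*}
\int_XW^p(\tr_u\chi-nA_1)\chi_u^n
&\le\int_X\Big(-p|\partial w|^2+\operatorname{Re}\big\langle\partial H,(p-1)\partial w+\partial H-A_1\partial u\big\rangle\Big)d\mu\\
&\le C\int_XW^{p-1}\big(|\partial H|^2+|\partial u|^2\big)\chi^n.
\end{align*}
Let $q=p+\frac1{n-1}$. We have $(\tr_u\chi)^{n-1}\ge Te^{b-H}\ge C^{-1}W$, so $W^p(\tr_u\chi-nA_1)\ge C^{-1}W^q-C$. Also $\chi_u^n\ge C^{-1}\chi^n$ and $\int_X\chi_u^n=V$. By H\"older's inequality,
\[
\|W\|_{L^q}^q\le C+C\|W\|_{L^q}^{p-1}\big(1+\|\partial u\|^2_{L^{2p}}\big).
\]
Since $T\le CWe^{-b}$ and $q>p$, we have $\|T\|_{L^p}\le C\|W\|_{L^q}$. The Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities then give
\[
\|\partial u\|^2_{L^{2p}}\le C\|u\|_{L^\infty}\|u\|_{W^{2,p}},\qquad \|u\|_{W^{2,p}}\le C\big(1+\|W\|_{L^q}\big).
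\]
Therefore $\|W\|_{L^q}^q\le C(1+\|W\|_{L^q}^p)$. This bounds $\|W\|_{L^q}$, and hence $\|u\|_{W^{2,p}}$.
\end{proof}

\begin{prop}\label{closed}
Let $\varphi_j\in\K_0$ solve \eqref{path} with parameters $s_j\ge0$ and K\"ahler forms $\eta_j\in\alpha$, where $s_j\to s$. Suppose that either $\eta_j=\eta$ for all $j$, or $s=0$. If $d_1(0,\varphi_j)$ and $M_\gamma(\varphi_j)$ are bounded above, then \eqref{path} has a smooth solution for $(s,\eta)$.
\end{prop}

\begin{proof}
Write $\eta_j=\eta+\ddb\zeta_j$ and $\chi_{u_j}^n=\omega_{\varphi_j}^n=e^{F_j}\omega^n$, with $\sup\zeta_j=\sup u_j=0$. Put
\[
b_j=\gamma u_j+s_j\zeta_j\le0,\qquad H_j=F_j+b_j.
\]
By \eqref{Mbound} and Theorem~\ref{energy}(4), $\Ent(\varphi_j)$ is bounded. There is $a>0$ such that $\int_Xe^{-au_j}\omega^n$ and $\int_Xe^{-a\zeta_j}\omega^n$ are bounded, by positivity of Tian's $\alpha$-invariant. Jensen's inequality gives
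\[
a\int_X(-u_j)\,\chi_{u_j}^n\le\Ent(\varphi_j)+V\log\Big(\frac1V\int_Xe^{-au_j}\omega^n\Big)\le C.
\]
So the $u_j$ have bounded energy, and they lie in an $L^1$-compact set of $\chi$-psh functions with zero Lelong numbers. By the uniform Skoda theorem \cite{Zeriahi}, $e^{-u_j}$ is bounded in every $L^p$. The same holds for $e^{-s_j\zeta_j}$, since either $\zeta_j=0$ or $s_j\to0$. Thus $e^{-b_j}$ is bounded in every $L^p$. In particular, $\sup b_j$ is bounded.

We apply Theorem~\ref{ChenCheng} with $\xi=\gamma\chi+s_j\eta$ and $b=b_j-\sup b_j$. It bounds $H_j$ in $W^{1,p}$ and $\varphi_j$ in $W^{2,p}$ for every $p$. Lemma~\ref{laplacian} then bounds $u_j$ in $W^{2,p}$. Along a subsequence, $(\varphi_j,u_j,H_j)$ converges uniformly to $(\varphi,u,H)$, with $u,H\in W^{1,p}$ for every $p$. Moreover $s_j\zeta_j\to0$ in $L^1$, so $e^{-s_j\zeta_j}\to1$ in $L^2$.

The second equation of \eqref{path} says $\Delta_{\varphi_j}H_j=\tr_{\varphi_j}(\Ric(\omega)-\gamma\chi-s_j\eta)-c_{s_j}$. Bedford--Taylor products are continuous under uniform convergence, so
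\begin{equation}\label{limitMA}
\omega_\varphi^n=\chi_u^n=e^{H-\gamma u}\omega^n,
\end{equation}
and for every smooth $\psi$,
\begin{equation}\label{limitH}
n\int_XH\,\ddb\psi\wedge\omega_\varphi^{n-1}=\int_X\psi\Big(n\big(\Ric(\omega)-\gamma\chi-s\eta\big)\wedge\omega_\varphi^{n-1}-c_s\omega_\varphi^n\Big).
\end{equation}
By Theorem~\ref{ChenHe} and the uniqueness of continuous solutions \cite{Kol}, $\varphi$ and $u$ belong to $W^{3,p}\subset C^{2,\nu}$. Now \eqref{limitH} is a uniformly elliptic equation in divergence form with H\"older coefficients, so $H\in C^{1,\nu}$. Then \eqref{limitMA} gives $\varphi,u\in C^{3,\nu}$. Repeating these two steps shows that $(u,\varphi)$ is a smooth solution of \eqref{path}.
\end{proof}

\subsection{Proof of Theorem~\ref{Main3}}

Existence implies coercivity by Theorem~\ref{Main2}. For the converse in case (1), we adapt the continuity path of \cite{CC}. Suppose that $M_\gamma$ is coercive modulo $G$. It is then bounded below, and hence $G$-invariant.

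Solve $\Delta_\omega\zeta=Q_0(0)$, and choose $s_0$ so large that $\eta=\omega+s_0^{-1}\ddb\zeta$ is K\"ahler. Then $Q_{s_0}(0)=0$. So the set $\mathcal S$ of $s\in(0,s_0]$ for which \eqref{path} has a smooth solution $\varphi_s\in\K_0$ contains $s_0$. It is open by Lemma~\ref{linear}, the implicit function theorem, and elliptic regularity. Here we use that $Q_s(\varphi)$ always has mean zero with respect to $\omega_\varphi^n$. By Corollary~\ref{lower},
\[
M_\gamma(\varphi_s)+sJ_\eta(\varphi_s)\le M_\gamma(0)+s_0J_\eta(0).
\]
Since $J_\eta\ge0$, both $M_\gamma(\varphi_s)$ and $sJ_\eta(\varphi_s)$ are bounded. So $d_1(0,\varphi_s)$ is bounded when $s$ stays away from $0$, and $\mathcal S$ is closed in $(0,s_0]$ by Proposition~\ref{closed}. Thus $\mathcal S=(0,s_0]$.

Let $s_j\to0$. By coercivity, there are $\tau_j\in G$ such that $d_1(0,\tau_j\cdot\varphi_{s_j})$ is bounded. These potentials solve \eqref{path} with $\eta_j=\tau_j^*\eta$, and $M_\gamma$ is bounded on them. Proposition~\ref{closed} gives a smooth solution for $s=0$.

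In case (2), we may assume $\theta\in(0,\pi)$. For a pair $(B,\omega_\varphi)$, put $\hat\chi=\sin\theta\,B-\cos\theta\,\omega_\varphi$. Then
\[
\hat\chi^2-\omega_\varphi^2=\sin\theta\; r\sin(\theta-\Theta)\,\omega_\varphi^2,
\]
and $\hat\chi>0$ means that $\arccot\lambda_j<\theta$ for $j=1,2$. Hence $\Theta=\theta$ if and only if $\hat\chi>0$ and $\hat\chi^2=\omega_\varphi^2$. In that case $r\sin\theta=\lambda_1+\lambda_2$, so
\[
r\sin^2\theta=\tr_\varphi\hat\chi+2\cos\theta.
\]
Thus \eqref{Bfield} is the system of case (1), with class $\sin\theta\,\beta-\cos\theta\,\alpha$ and coupling $\gamma/\sin^2\theta$. By \eqref{dN}, the two functionals differ by a constant. This completes the proof of Theorem~\ref{Main3}.

\begin{cor}
In either case of Theorem~\ref{Main3}, the couplings $\gamma\ge0$ for which a solution exists form an interval, possibly empty or a point.
\end{cor}

\begin{proof}
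The functional $M_\gamma$ is affine in $\gamma$, and coercivity modulo $G$ is preserved by convex combinations.
\end{proof}

\section{Examples}

For $f(x)=x^n-ax^{n-1}$ with $a>0$, we have $h=\frac an\sigma_n-\tilde c_0$. After renaming the constants, \eqref{coupled} becomes
\[
\tr_\chi\omega=\frac na,\qquad S(\omega)=c+\gamma\,\frac{\chi^n}{\omega^n},
\]
with $\chi$ K\"ahler. This couples the scalar curvature to the J-equation. Solvability of the J-equation depends only on the two classes \cite{GChen}, so Theorem~\ref{Main2} gives uniqueness and coercivity whenever a solution exists. The same holds for any strictly right-Noetherian polynomial whose equation is governed by a numerical criterion; see \cite{CNX,FLZZ} for such criteria.

Our last example shows that the sign of the coupling matters. Other solutions of \eqref{Bfield} on tori are studied in \cite{SchS}.

\begin{prop}\label{negative}
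For every $n\ge2$, $\theta\in(0,n\pi)$, and $\gamma<0$, there is a complex torus of dimension $n$ with two cohomologous solutions of \eqref{Bfield} of phase $\theta$, one flat and one not flat.
\end{prop}

\begin{proof}
On $\mathbb C^n$, take $\omega=\sum_j\ii dz^j\wedge d\bar z^j$ and $B=\sum_j\lambda_j\ii dz^j\wedge d\bar z^j$, with constants $\lambda_1\ne\lambda_2$ and $\Theta_\omega(B)=\theta$. This pair solves \eqref{Bfield} with $c=-\gamma r_0$, where $r_0=r_\omega(B)$. Define real numbers $a,b$ by
\[
\frac1{a+\ii b}=\frac12\Big(\frac1{\lambda_1+\ii}+\frac1{\lambda_2+\ii}\Big).
\]
The right-hand side is the midpoint of two distinct points on the circle $|z|^2=-\operatorname{Im}z$. It lies inside this circle, so $b>1$.

Let $x=\sqrt2\operatorname{Re}(z^1+z^2)$, so that $|\partial x|_\omega=1$. Take $\varphi=\varphi(x)$ with $1+\varphi''=e^F$, and put $B_\varphi=B+\frac ab\ddb\varphi$. The complex Hessian of $\varphi$ has rank at most one, so
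\[
\omega_\varphi^n=e^F\omega^n,\quad S(\omega_\varphi)=-e^{-F}F'',\quad (B_\varphi+\ii\omega_\varphi)^n=\Big(1+\frac{e^F-1}{b}\Big)(B+\ii\omega)^n.
\]
The factor in parentheses is positive, and remains so when $\varphi$ is scaled to zero. So the phase is still $\theta$. The second equation of \eqref{Bfield} becomes
\[
F''=-k(e^F-1),\qquad k=-\gamma r_0\Big(1-\frac1b\Big)>0.
\]
The conserved quantity $\frac12(F')^2+k(e^F-F)$ is proper and has a single critical point, so all solutions are periodic. Choose a nonconstant one, of period $\ell$. The equation gives $\int_0^\ell(e^F-1)\,dx=0$, so $\varphi$ can be chosen $\ell$-periodic. Both pairs descend to the quotient of $\mathbb C^n$ by the lattice $\frac{\ell}{\sqrt2}(\mathbb Z+\ii\,\mathbb Z)^n$, and $S(\omega_\varphi)\not\equiv0$.
\end{proof}

\end{document}
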